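# Error bounds for Matrix Product States: Certifying the bond entropy without the dimension of the Hilbert space

Claude

*Autonomous unpublished manuscript*

## Abstract

Matrix Product State (MPS) simulations report an energy variance $V_\psi$, which together with the gap $\Delta$ limits the distance $\delta\approx\sqrt{V_\psi}/\Delta$ to the exact eigenstate. For the bond entropy, the guarantee published with the Open Source Matrix Product States library is of order $\delta\,(L+\log(1/\delta))$ on $L$ sites. We replace it by $2\sqrt C\,\delta$, where $C$ is the capacity of entanglement of the computed MPS, plus an explicit remainder of order $\delta^2\log(1/\delta)$. The coupling $G$ across the cut enters only the remainder, as $\sqrt{G/\Delta}$ for ground states and as $G/\Delta$ for arbitrary isolated eigenstates. We prove that the leading term, the coefficient of the logarithm, and both powers of $G/\Delta$ are optimal. An approximate solution of one linear system removes the leading term and certifies the entropy to order $V_\psi\log(1/V_\psi)$. For gapped ground states, the constants are independent of $L$ for every pure power-law interaction with extensive energy. A corresponding bound holds for time evolution.

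**SUMMARY**

*Nature of the problem:* The exact state has exponentially many singular values that an MPS does not store. A small weight spread over them can carry a large entropy.

*Solution method:* We expand the entropy around the MPS and bound the remainder by a convex function of the small singular values of the exact state. The gap and the coupling across the cut control this function. All results are analytical.

## 1. Introduction

Tensor network methods are standard tools for entangled many-body systems, beginning with the Density Matrix Renormalization Group and its formulation through MPSs [1]. The Open Source Matrix Product States (OSMPS) library of Jaschke, Wall, and Carr [2] computes ground states, excited states, and dynamics, including long-range interactions. Its accuracy guarantee consists of error bounds in terms of the variance. For the bond entropy $S$, Ref. [2] obtains from Fannes' inequality [3]

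$$
\epsilon_S\equiv|S(\psi_0)-S(\psi)|\le\frac{\sqrt{2V_\psi}}{\Delta}\,\log\frac{D\,\Delta}{\sqrt{2V_\psi}}\,. \tag{1}
$$

Here $\psi$ is the MPS, $\psi_0$ is the exact ground state, and $D=d^{L/2}$ for a central cut with local dimension $d$. The prefactor therefore grows with the volume. The purpose of this paper is to find the optimal replacement for Eq. (1).

The variance is widely used for extrapolations [4]. Rigorous bounds exist for eigenvectors and energies [5, 6], and for linear observables [7]. The entropy is harder because it is not uniformly continuous as the dimension grows. Continuity bounds without $D$ need an energy constraint [8], hold in one direction only [9], or use information on both states. The closest is due to Bao and March [10]. It contains the capacities of entanglement of both states and scales as the square root of their trace distance, here $V_\psi^{1/4}$.

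Information on the exact ground state is available from area laws for short-range chains [11] and for power laws $r^{-\alpha}$ with $\alpha>2$ [12, 13]. It also follows from the concentration of the entanglement spectrum, proved by Anshu, Harrow, and Soleimanifar [14] and strengthened in Ref. [15]. Inserting these results into continuity bounds can remove $L$ from Eq. (1). However, a worst-case estimate for the unknown state then multiplies the leading power of the error.

In our bound the leading term is computed from the MPS and is sharp. Everything unknown is moved to second order, which also allows us to correct the leading term. We need no area law, and none holds under our assumptions [16].

Readers who want to apply the bounds need only the main text. Section 2 fixes the assumptions, Sec. 3 treats statics, and Sec. 4 treats dynamics. Open problems and conclusions follow in Secs. 5 and 6. The appendices contain all proofs.

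## 2. Basic concepts and assumptions

All Hilbert spaces are finite-dimensional and logarithms are natural. We split the system into arbitrary parts $A$ and $B$. The singular values of a vector $\zeta$ are its Schmidt coefficients $\lambda_1(\zeta)\ge\lambda_2(\zeta)\ge\dots$, and $\|\zeta\|_1$ is their sum.

Let $\psi=\sum_{i=1}^\chi\lambda_i|L_i\rangle|R_i\rangle$ be the normalized result of a simulation. We define

$$
S=-\sum_i\lambda_i^2\log\lambda_i^2,\qquad
C=\sum_i\lambda_i^2(\log\lambda_i^2+S)^2,\qquad
S_{1/2}=2\log\|\psi\|_1 .
$$

These are the bond entropy, the capacity of entanglement [17], and the Rényi entropy of order $1/2$. They obey $S\le S_{1/2}\le\log\chi$. We also use

$$
w=-\sum_i\lambda_i(\log\lambda_i^2+S)\,|L_i\rangle|R_i\rangle,\qquad \langle w|\psi\rangle=0,\quad \|w\|^2=C .
$$

For a cut through one bond, $w$ is the MPS $\psi$ with that bond's diagonal matrix replaced.

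We write $H=H_A+H_B+W$, where $H_A$ and $H_B$ are arbitrary Hermitian operators on the two parts. The *coupling across the cut* is any number $G\ge\|W\|_\otimes$, where

$$
\|W\|_\otimes=\inf\Big\{\sum_\nu\|X_\nu\|\,\|Y_\nu\|\;:\;W=\sum_\nu X_\nu\otimes Y_\nu\Big\}.
$$

This norm is submultiplicative.

Let $E=\langle\psi|H|\psi\rangle$ and $V_\psi=\|(H-E)\psi\|^2$. Like Ref. [2], we need a gap, a majority weight in the target state, and a small variance. Our assumptions for statics are:

- $E_0$ is an eigenvalue of $H$ with projector $P$, and all other eigenvalues are at distance at least $\Delta$ from it.
- $\|P\psi\|^2\ge1/2$. The exact state is $\psi_0=P\psi/\|P\psi\|$.
- $0<\sqrt{V_\psi}\le0.23\,\Delta$.

The small parameter is

$$
\delta=\tfrac12\arcsin\frac{2\sqrt{V_\psi}}{\Delta}=\frac{\sqrt{V_\psi}}{\Delta}+\mathcal O\Big(\frac{V_\psi^{3/2}}{\Delta^3}\Big),\qquad \delta\le\tfrac14 .
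$$

For slowly decaying interactions we use a second measure of the coupling. A *pair Hamiltonian* is a sum of one-site and two-site terms $h_I$ for which

$$
W=\sum_a\sum_{k\in A,\,l\in B}J^{(a)}_{kl}\,O^{(a)}_kO^{(a)}_l .
$$

The matrices $J^{(a)}$ are real, and the on-site operators are Hermitian with norm at most one. Let $G_*$ be the sum of the trace norms of the $J^{(a)}$. Let $\kappa\ge\Delta$ satisfy $\sum_{I\ni k}\|h_I\|\le\kappa$ at every site $k$.

## 3. Bounds for static algorithms

### 3.1 Ground states and excited states

**Theorem 1 (Bound on the bond entropy).** *Under the assumptions of Sec. 2,*

$$
\boxed{\;\epsilon_S\le2\sqrt C\,\delta+\mathcal R,\qquad
\mathcal R=\delta^2\Big(S_{1/2}+4\log\frac1\delta+12+\Gamma\Big)\;} \tag{2}
$$

*where one may take*

*(a) $\Gamma=27\,G/\Delta$ for any $E_0$;*

*(b) $\Gamma=5\sqrt{G/\Delta}$ if $\psi_0$ is a non-degenerate ground state;*

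*(c) $\Gamma=22\,(\sqrt{G_*\kappa}/\Delta)\log(1/\delta)$ if $\psi_0$ is the non-degenerate ground state of a pair Hamiltonian.*

Compared with Eq. (1), both $\delta\log D$ and $\delta\log(1/\delta)$ have disappeared. The theorem holds in any geometry.

Symmetries can be used in (a) and (b). Suppose that $H$ commutes with a group of unitaries $U_A\otimes U_B$ and that $\psi$ is a joint eigenvector of them. Then the spectral assumptions are needed only within the sector of $\psi$.

Any upper bound may replace $V_\psi$. This covers the error from fitting an interaction with exponentials, which Ref. [2] leaves out. If the fitted Hamiltonian $\tilde H$ gives the variance $\tilde V_\psi$, the triangle inequality yields $\sqrt{V_\psi}\le\tilde V_\psi^{1/2}+\|H-\tilde H\|$.

### 3.2 Correcting the entropy

The leading term comes from a linear functional of the error, so the dual residual technique [18] applies to it. Let $\Pi=1-|\psi\rangle\langle\psi|$.

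**Theorem 2 (Bound on the corrected entropy).** *For any vector $y\perp\psi$, put*

$$
\hat S=S-2\,\mathrm{Re}\langle y|H|\psi\rangle,\qquad \varrho=\|w-\Pi(H-E)y\| .
$$

*In each case of Theorem 1,*

$$
|S(\psi_0)-\hat S|\le2\varrho\,\delta+4\|y\|\sqrt{V_\psi}\,\delta^2+\mathcal R . \tag{3}
$$

*In cases (b) and (c), $\Pi(H-E)\Pi\ge0.87\,\Delta\,\Pi$, and the middle term is at most $5(\sqrt C+\varrho)\delta^3$.*

Theorem 1 is the case $y=0$. For a ground state, $\Pi(H-E)y=w$ is a positive definite system. Solving it to a residual $\varrho\le\delta$ certifies the entropy to order $\delta^2\log(1/\delta)$. If $y$ is an MPS, then $\hat S$, $\varrho$, and $\|y\|$ are standard contractions. The bound does not depend on how $y$ was found.

Suppose the variational search has reached a stationary point. Then $\langle y|H|\psi\rangle=0$ for every tangent vector $y\perp\psi$ of the MPS manifold. For such $y$, Eq. (3) bounds the error of the uncorrected entropy.

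### 3.3 Optimality

**Theorem 3 (Examples attaining the bound).**

*(i) Fix any $\psi$ with $C>0$. As $\delta\to0$, there are two ground state problems with the same $E$, $V_\psi$, $\Delta$, and $G=\chi\Delta$, for which*

$$S(\psi_0)-S=\pm2\sqrt C\,\delta+\mathcal O\big(\delta^2\log(1/\delta)\big).$$

*(ii) There are ground state problems with a product state $\psi$ and $G=4\Delta$ for which $\epsilon_S\ge\delta^2(4\log(1/\delta)-o(1))$ as $\delta\to0$.*

*(iii) For every integer $N\ge1$ and $0<\epsilon\le1/20$, there is a ground state problem with $G/\Delta=26N^2$ and an excited state problem with $G/\Delta=9\sqrt2\,N$. In both, $\psi$ is a product state, $\epsilon\le\delta\le4\epsilon$, and $\epsilon_S\ge N\delta^2/100$.*

*All target eigenvalues are non-degenerate.*

By (i), no estimate built from $\psi,E,V_\psi,\Delta,G$ alone has a smaller leading error in general. Theorem 2 does better because it uses further matrix elements of $H$.

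Product states have $C=S_{1/2}=0$. Hence (ii) shows that the coefficient 4 in Eq. (2) is optimal. Part (iii) with $N\gg\log(1/\epsilon)$ shows that $\Gamma$ has the optimal order in (a) and (b).

### 3.4 Case study: Ising and Bose-Hubbard models

We cut an open chain at one bond. The nearest-neighbor Ising model has $G=|J|$. The Bose-Hubbard model with tunneling $J$ has $G=2|J|(d-1)$. For the long-range Ising model

$$
H=-J\sum_{k<l}\frac{\sigma^z_k\sigma^z_l}{(l-k)^\alpha}-h\sum_k\sigma_k^x ,
$$

we may take $G=|J|\sum_{r<L}r^{1-\alpha}$, which stays bounded for $\alpha>2$.

Case (c) goes below this threshold. Count the sites outward from the cut. The coupling matrix is then $-J$ times a block of the $(L-1)\times(L-1)$ matrix with entries $(i+j-1)^{-\alpha}$. This matrix is positive semidefinite: for $\alpha>0$ it is a positive multiple of

$$\int_0^\infty t^{\alpha-1}e^{-(i-1/2)t}e^{-(j-1/2)t}\,dt,$$

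and for $\alpha=0$ all entries equal one. Its trace bounds the trace norm of any block. With $\bar J=|J|\sum_{r<L}r^{-\alpha}$ we obtain

$$
G_*\le\bar J,\qquad \kappa=\max\{\Delta,\;2\bar J+|h|\}.
$$

Thus $\Gamma$ is bounded independently of $L$, at fixed $\Delta$ and $\delta$, for every $\alpha>1$. The same holds for $0\le\alpha\le1$ with Kac normalization, that is, at fixed $\bar J$.

To show the scale, we evaluate the formulas for assumed inputs: $L=1000$, $d=2$, $\chi=50$, $C=1$, $G=J$, $\Delta=0.2J$, and $V_\psi=10^{-12}LJ^2$. The entries are arithmetic, not simulation results.

| Bound | Guaranteed error |
|---|---|
| Eq. (1) | $7.9\times10^{-2}$ |
| Theorem 1(b) | $3.2\times10^{-4}$ |
| Theorem 2 with $\varrho\le10^{-3}$ | $1.9\times10^{-6}$ |

## 4. Bounds for time evolution methods

Dynamics requires no gap. Let $H(t)$ have coupling $G(t)$ across the cut. Let $\phi$ be the exact state at time $t_f$, evolved from a normalized state $\psi_{\rm in}$.

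**Theorem 4 (Bound for dynamics).** *If the normalized MPS $\psi$ satisfies $\|\psi-\phi\|\le\delta$ with $0<\delta\le1/4$, then*

$$
|S(\phi)-S|\le2\sqrt C\,\delta+\delta^2\Big[\max\Big\{S_{1/2},\;S_{1/2}(\psi_{\rm in})+2\!\int_0^{t_f}\!G\,dt\Big\}+4\log\frac1\delta+11\Big].
$$

Suppose an algorithm produces states $\psi^{(n)}$, starting from $\psi_{\rm in}$, and let $U_n$ be the exact propagator of step $n$. By unitarity, $\delta$ can be any upper bound on $\sum_n\|\psi^{(n)}-U_n\psi^{(n-1)}\|$. The theorem thus applies to each propagator of Ref. [2] once its time-step, method, and truncation errors are bounded in norm.

## 5. Future developments

As with Eq. (1), the static bounds take a lower bound on the gap and the majority weight as inputs. They also involve the total variance, which usually grows with $L$ at fixed bond dimension. Infinite systems would require a bound in terms of the variance per site.

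Theorem 3 establishes optimality among bipartite Hamiltonians with given $G$ and $\Delta$. Nearest-neighbor chains or low-lying excited states may allow a smaller $\Gamma$. We do not claim optimality for the term $S_{1/2}$, for case (c), or for the constants 5, 12, and 27. We have not analyzed the cost of finding $y$.

## 6. Conclusions

The worst-case error of the bond entropy is $2\sqrt{CV_\psi}/\Delta$ to leading order, where $C$ is read off from the computed singular values. The singular values missing from the MPS contribute only at second order, up to a logarithm. Their contribution is controlled by the coupling across the cut and not by the dimension. One linear solve therefore nearly squares the certified error.

# Appendices

## A. Bounding the distance and the linear term

Write $\psi_0=\cos\theta\,\psi+\xi$ with $\xi\perp\psi$ and $\|\xi\|=\sin\theta$. By assumption, $0\le\theta\le\pi/4$. The first lemma is a form of the $\sin2\theta$ theorem [5].

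**Lemma 5 (Distance).** $\|\psi_0-\psi\|\le\theta\le\delta$.

*Proof.* Let $p_n$ be the weight of $\psi$ at the eigenvalue $E_n$. Keeping only the pairs that contain $E_0$ gives

$$
V_\psi=\sum_{m<n}p_mp_n(E_m-E_n)^2\ge\Delta^2\cos^2\theta\sin^2\theta .
$$

Hence $\sin2\theta\le\sin2\delta$, and so $\theta\le\delta$. Finally, $\|\psi_0-\psi\|=2\sin(\theta/2)\le\theta$. ∎

**Lemma 6 (Linear term).** *For $y\perp\psi$,*

$$
\big|\langle w|\psi_0\rangle+\langle y|H|\psi\rangle\big|\le\varrho\,\delta+2\|y\|\sqrt{V_\psi}\,\delta^2 .
$$

*If $\psi_0$ is a non-degenerate ground state, then $\Pi(H-E)\Pi\ge0.87\,\Delta\,\Pi$.*

*Proof.* Put $r=(H-E)\psi$, so that $r\perp\psi$ and $\langle y|r\rangle=\langle y|H|\psi\rangle$. From $(E_0-E)\cos\theta=\langle\psi_0|r\rangle=\langle\xi|r\rangle$ we get $|E-E_0|\le\sqrt{V_\psi}\tan\theta$.

The equation $\langle y|(H-E_0)|\psi_0\rangle=0$ reads

$$
\cos\theta\,\langle y|r\rangle+\langle y|(H-E)|\xi\rangle+(E-E_0)\langle y|\xi\rangle=0 .
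$$

With $z=w-\Pi(H-E)y$ and $\langle w|\psi_0\rangle=\langle w|\xi\rangle$, it follows that

$$
\langle w|\psi_0\rangle+\langle y|r\rangle=\langle z|\xi\rangle+(1-\cos\theta)\langle y|r\rangle-(E-E_0)\langle y|\xi\rangle .
$$

The first claim follows because $1-\cos\theta+\sin\theta\tan\theta\le2\delta^2$ for $\theta\le\delta\le1/4$.

A unit vector $v\perp\psi$ has $|\langle v|\psi_0\rangle|\le\sin\theta$. For a ground state this gives

$$\langle v|(H-E)|v\rangle\ge\Delta\cos^2\theta-\sqrt{V_\psi}\tan\theta\ge0.87\,\Delta.\qquad∎$$

## B. Expanding the bond entropy

We use von Neumann's trace inequality and its immediate consequence:

$$
|\langle\zeta|\phi\rangle|\le\sum_i\lambda_i(\zeta)\lambda_i(\phi),\qquad
\sum_i\big(\lambda_i(\phi)-\lambda_i(\zeta)\big)^2\le\|\phi-\zeta\|^2 . \tag{4}
$$

Let $u$ be a $C^1$ function on $[0,\infty)$ with $u(0)=u'(0)=0$. Put $u[\zeta]=\sum_iu(\lambda_i(\zeta))$. Let $u'[\zeta]$ be the vector obtained by replacing each $\lambda_i$ with $u'(\lambda_i)$ in the Schmidt decomposition of $\zeta$. Define

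$$
\mathcal D_u(\phi,\zeta)=u[\phi]-u[\zeta]-\mathrm{Re}\,\langle u'[\zeta]\,|\,\phi-\zeta\rangle .
$$

This expression is linear in $u$ and equals $\|\phi-\zeta\|^2$ for $u(x)=x^2$. The next fact is standard [19].

**Lemma 7 (Convexity).** *If $u$ is convex, then $\mathcal D_u\ge0$ and $\zeta\mapsto u[\zeta]$ is convex.*

*Proof.* Let $\lambda_i$ and $\mu_i$ be the singular values of $\zeta$ and $\phi$. The numbers $u'(\lambda_i)$ are nonnegative and nonincreasing. Equation (4) therefore gives

$$\mathcal D_u\ge\sum_i\big[u(\mu_i)-u(\lambda_i)-u'(\lambda_i)(\mu_i-\lambda_i)\big]\ge0.$$

Thus $u[\cdot]$ has a supporting affine function at every point. ∎

For a threshold $\tau>0$, define

$$
u_\tau(x)=\begin{cases}x^2\big(\log(\tau^2/x^2)+3\big),&x\le\tau,\\ 4\tau x-\tau^2,&x\ge\tau.\end{cases}
$$

With $\log_+=\max\{\log,0\}$, we have $u_\tau''(x)=2\log_+(\tau^2/x^2)$. Hence $u_\tau$ is nonnegative, convex, and nondecreasing in $\tau$. From now on,

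$$
\tau=\delta^2/\|\psi\|_1,\qquad \Lambda\equiv\log(1/\tau^2)=S_{1/2}+4\log(1/\delta).
$$

**Lemma 8 (Expansion).** *Let $\phi$ be a unit vector with $\|\phi-\psi\|\le\delta\le1/4$. Then*

$$
-(S+2)\,\delta^2\le S(\phi)-S-2\,\mathrm{Re}\langle w|\phi\rangle\le(\Lambda-S+3)\,\delta^2+u_\tau[\phi].
$$

*Proof.* Put $\eta=\|\phi-\psi\|$, so that $\mathrm{Re}\langle\psi|\phi-\psi\rangle=-\eta^2/2$. With threshold one we have $u_1[\phi]=S(\phi)+3$ and $u_1'[\psi]=2w+2(S+2)\psi$. Therefore

$$
\mathcal D_{u_1}(\phi,\psi)=S(\phi)-S-2\,\mathrm{Re}\langle w|\phi\rangle+(S+2)\eta^2 . \tag{5}
$$

Lemma 7 gives the lower bound.

The function $\Lambda x^2+u_\tau(x)-u_1(x)$ has a nonnegative second derivative. Applying Lemma 7 to it gives

$$
\mathcal D_{u_1}(\phi,\psi)\le\Lambda\eta^2+\mathcal D_{u_\tau}(\phi,\psi)\le\Lambda\eta^2+u_\tau[\phi]+\eta\,\|u_\tau'[\psi]\| .
$$

For $x=\tau e^{-t}$ with $t\ge0$,

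$$u_\tau'(x)^2=16\tau x\,(1+t)^2e^{-t}\le24\,\tau x.$$

The last bound also holds for $x\ge\tau$, where $u_\tau'=4\tau$. Thus $\|u_\tau'[\psi]\|^2\le24\tau\|\psi\|_1\le(5\delta)^2$. Insert this in Eq. (5), and use $\eta\le\delta$ and $\Lambda-S-2\ge0$. ∎

## C. Bounding the small singular values

It remains to bound $u_\tau$ on the exact state. For $s>0$ let

$$
m_s(x)=\min_{z\ge0}\big[(x-z)^2+2sz\big]=\begin{cases}x^2,&x\le s,\\2sx-s^2,&x\ge s.\end{cases}
$$

Direct integration gives the first relation below, and Eq. (4) gives the second:

$$
u_\tau=2\int_0^\tau m_s\,\frac{ds}s,\qquad m_s[\phi]\le\|\phi-\zeta\|^2+2s\|\zeta\|_1\quad\text{for all }\zeta . \tag{6}
$$

### C.1 Evolved states and isolated eigenstates

**Lemma 9 (Bound from the sum of singular values).** *If $\|\phi\|_1\le e^\gamma\|\psi\|_1$ with $\gamma\ge0$, then $u_\tau[\phi]\le2\gamma\|\phi-\psi\|^2+8\delta^2$.*

*Proof.* For $\tau e^{-\gamma}\le s\le\tau$, choose $\zeta=\psi$ in Eq. (6). This range contributes at most $\gamma\|\phi-\psi\|^2+2\delta^2$ to the integral. For smaller $s$, choose $\zeta=\phi$, which contributes at most $2\delta^2$. ∎

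The propagator $U(t)$ satisfies

$$
\|U(t)\zeta\|_1\le\exp\Big(\Big|\int_0^tG\,dt'\Big|\Big)\,\|\zeta\|_1 . \tag{7}
$$

This is the growth bound for $S_{1/2}$ of Ref. [13]. To verify it, view vectors as matrices, so that $\|\cdot\|_1$ is the trace norm. Then $\|W\zeta\|_1\le\|W\|_\otimes\|\zeta\|_1$. Passing to the interaction picture of $H_A+H_B$ preserves both norms, and the Dyson series gives Eq. (7).

**Lemma 10 (Isolated eigenstates).** $u_\tau[\psi_0]\le\delta^2\,(9+27\,G/\Delta)$.

*Proof.* Let $b(\omega)=\sqrt{2/\Delta}\,\cos(\pi\omega/\Delta)$ for $|\omega|\le\Delta/2$, and zero elsewhere. Let $p(t)$ be the squared modulus of its unitary Fourier transform. By Plancherel's theorem, $p$ is a probability density with second moment $\|b'\|_2^2=\pi^2/\Delta^2$. Hence $\int|t|\,p(t)\,dt\le\pi/\Delta$.

The characteristic function of $p$ is the autocorrelation of $b$, which vanishes for $|\omega|\ge\Delta$. It follows that

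$$
P\psi=\int p(t)\,\psi(t)\,dt,\qquad \psi(t)=e^{-\mathrm i(H-E_0)t}\psi .
$$

Since $P\psi$ is invariant, $\|\psi(t)-\psi\|\le2\sin\theta\le2\delta$ for all $t$. Lemma 9 and Eq. (7) give $u_\tau[\psi(t)]\le8\delta^2(1+G|t|)$. By Lemma 7 and Jensen's inequality,

$$
u_\tau[P\psi]\le8\delta^2(1+\pi G/\Delta).
$$

To normalize, put $c=\cos\theta$ and use $u_\tau(x/c)=c^{-2}u_{c\tau}(x)\le c^{-2}u_\tau(x)$. The claim follows from $c^{-2}\le1.066$. ∎

### C.2 Ground states

Reference [15] tests the gap with a function of the reduced density matrix and bounds row sums in the Schmidt basis. We use that idea with a test function supported below $\tau$. The resulting estimate is proportional to $\delta^2$.

Write $\psi_0=\sum_i\mu_i|ii\rangle$ with $\mu_i>0$, and define

$$
M=m_\tau[\psi_0],\qquad W_{ij}=\langle ii|W|jj\rangle,\qquad
\bar G=\frac1M\sum_jm_\tau(\mu_j)\sum_{i\ne j}|W_{ij}| .
$$

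Equation (6) with $\zeta=\psi$ gives $M\le3\delta^2\le3/16$.

**Lemma 11 (Ground states).** *For a non-degenerate ground state,*

$$u_\tau[\psi_0]\le3M+1.64\,M\sqrt{\bar G/\Delta},\qquad \bar G\le G.$$

*Proof.* Put $f_i=\log_+(\tau^2/\mu_i^2)$. Let $\bar f$ and $\mathrm{Var}f$ be its mean and variance under the probabilities $\mu_i^2$. The definitions give $u_\tau(x)\le x^2\log_+(\tau^2/x^2)+3m_\tau(x)$. Hence $u_\tau[\psi_0]\le\bar f+3M$.

The Hermitian matrix $\langle ii|(H-E_0)|jj\rangle$ annihilates the vector $(\mu_j)$. Its off-diagonal entries are $W_{ij}$, because $H_A$ and $H_B$ each act on only one factor. For $v=\sum_if_i\mu_i|ii\rangle$, the gap therefore gives

$$
\Delta\,\mathrm{Var}f\le\langle v|(H-E_0)|v\rangle=-\frac12\sum_{i\ne j}\mu_i\mu_j(f_i-f_j)^2W_{ij}.
$$

Consider a pair with $\mu_i<\mu_j$ and $f_i\ne f_j$. Write $a=\min\{\mu_j,\tau\}$ and $\mu_i=ae^{-t}$ with $t>0$. Then

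$$
\mu_i\mu_j(f_i-f_j)^2=a\mu_j\cdot4t^2e^{-t}\le16e^{-2}\,m_\tau(\mu_j).
$$

Summing over unordered pairs yields $\mathrm{Var}f\le16e^{-2}M\bar G/\Delta$.

The support of $f$ has probability at most $M$. By the Cauchy-Schwarz inequality, $\bar f^2\le M(\mathrm{Var}f+\bar f^2)$. Thus

$$
\bar f\le\frac{4M}{e\sqrt{1-M}}\sqrt{\bar G/\Delta}\le1.64\,M\sqrt{\bar G/\Delta}.
$$

Finally, each product $X\otimes Y$ satisfies $\sum_i|X_{ij}||Y_{ij}|\le\|X\|\|Y\|$ by the Cauchy-Schwarz inequality. Hence $\bar G\le G$. ∎

### C.3 Long-range interactions

A gap suppresses fluctuations of additive observables [20]. Reference [21] uses this fact to limit entanglement. We derive the version needed here with the iteration of Ref. [22].

**Lemma 12 (Collective couplings).** *For the non-degenerate ground state of a pair Hamiltonian,*

$$\bar G\le4\,G_*\,(\kappa/\Delta)\log^2(4/M).$$

*Proof.* Singular value decompositions of the $J^{(a)}$ give $W=\sum_\nu g_\nu X_\nu\otimes Y_\nu$ with $g_\nu\ge0$ and $\sum_\nu g_\nu=G_*$. Each factor has the form $\sum_ka_kO_k$ with real $a_k$ and $\sum_ka_k^2=1$. We subtract from each factor its ground state expectation. This leaves $W_{ij}$ unchanged for $i\ne j$.

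Let $\sigma_A=M^{-1}\sum_jm_\tau(\mu_j)|j\rangle\langle j|$, and define $\sigma_B$ likewise. These are density matrices. From $2|X_{ij}Y_{ij}|\le|X_{ij}|^2+|Y_{ij}|^2$ we obtain

$$
\bar G\le\frac12\sum_\nu g_\nu\big(\mathrm{Tr}\,\sigma_AX_\nu^2+\mathrm{Tr}\,\sigma_BY_\nu^2\big). \tag{8}
$$

Fix one factor $X$. Put $F=e^{sX/2}$ and $Z(s)=\langle F^2\rangle$, with expectations in $\psi_0$. We take $|s|\le s_0\equiv\frac12\sqrt{\Delta/\kappa}\le\frac12$. The gap gives

$$
\Delta\big[Z(s)-Z(s/2)^2\big]\le\langle F(H-E_0)F\rangle
=\sum_I\Big\langle F\Big[h_I-\tfrac12\big(Fh_IF^{-1}+F^{-1}h_IF\big)\Big]F\Big\rangle .
$$

Let $b_I=\sum_{k\in I}|a_k|\le\sqrt2$. Only the sites in $I$ enter the conjugation of $h_I$, and the odd nested commutators cancel. The bracket thus has norm at most

$$(\cosh(sb_I)-1)\|h_I\|\le0.55\,s^2b_I^2\|h_I\|.$$

Since $\sum_Ib_I^2\|h_I\|\le2\kappa$, we find

$$
Z(s)\le\frac{Z(s/2)^2}{1-0.275\,(s/s_0)^2}.
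$$

We iterate this inequality. Because $\langle X\rangle=0$, we have $2^n\log Z(\pm2^{-n}s_0)\to0$. Convexity of $-\log(1-x)$ then gives

$$
\log Z(\pm s_0)\le-\sum_{n\ge0}2^n\log(1-0.275\cdot4^{-n})\le-2\log0.725<\log2 .
$$

Since $m_\tau(x)\le x^2$, the reduced ground state $\rho_A$ satisfies $\sigma_A\le\rho_A/M$. The function $z\mapsto\cosh(s_0\sqrt z)$ is convex, so

$$
\cosh\Big(s_0\sqrt{\mathrm{Tr}\,\sigma_AX^2}\Big)\le\mathrm{Tr}\,\sigma_A\cosh(s_0X)\le2/M .
$$

Hence $\mathrm{Tr}\,\sigma_AX^2\le s_0^{-2}\log^2(4/M)$. The same holds on $B$, and Eq. (8) proves the claim. ∎

## D. Assembling the bounds

*Proof of Theorems 1 and 2.* We first check that $u_\tau[\psi_0]\le\delta^2(9+\Gamma)$. Case (a) is Lemma 10. Case (b) follows from Lemma 11 and $M\le3\delta^2$. For (c), combine Lemmas 11 and 12 with

$$
M\log\frac4M\le3\delta^2\log\frac4{3\delta^2}\le6.63\,\delta^2\log\frac1\delta ,
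$$

and note that $1.64\cdot2\cdot6.63<22$.

Lemmas 5 and 8, with $0\le S\le S_{1/2}$, now give

$$
\big|S(\psi_0)-S-2\,\mathrm{Re}\langle w|\psi_0\rangle\big|\le\mathcal R . \tag{9}
$$

Lemma 6 turns this into Eq. (3), and $y=0$ gives Eq. (2). For ground states, Lemma 6 also gives $\|y\|\le(\sqrt C+\varrho)/(0.87\Delta)$. Since $\sqrt{V_\psi}\le\delta\Delta$, the middle term of Eq. (3) is at most $5(\sqrt C+\varrho)\delta^3$.

With a symmetry, the vectors $\psi(t)$ in Lemma 10 stay in the sector of $\psi$. So does $v$ in Lemma 11, because it is a function of $\rho_A$ applied to $\psi_0$, and $\rho_A$ commutes with $U_A$. This proves the remark on symmetries in Sec. 3.1. ∎

*Proof of Theorem 4.* By Eq. (7), Lemma 9 applies with

$$2\gamma=\max\Big\{0,\;S_{1/2}(\psi_{\rm in})+2\int_0^{t_f} G\,dt-S_{1/2}\Big\}.$$

Insert the result in Lemma 8 and use $|\langle w|\phi\rangle|=|\langle w|\phi-\psi\rangle|\le\sqrt C\,\delta$. ∎

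## E. Details of the examples

*Proof of Theorem 3(i) and (ii).* For a unit vector $v\perp\psi$, set $\psi_0=\cos\delta\,\psi+\sin\delta\,v$ and $H=W=-\Delta|\psi_0\rangle\langle\psi_0|$. Then $E=-\Delta\cos^2\delta$ and $2\sqrt{V_\psi}=\Delta\sin2\delta$, in agreement with the definition of $\delta$. Expanding in the Schmidt basis shows that $\|W\|_\otimes\le\Delta\|\psi_0\|_1^2$.

For (i), take $v=\pm w/\sqrt C$. Then $\psi_0$ has Schmidt rank at most $\chi$, so $\|\psi_0\|_1^2\le\chi$. Equation (9) gives the claim.

For (ii), take $\psi=|00\rangle$ and $v=n^{-1/2}\sum_{i=1}^n|ii\rangle$ with $n=\lfloor\delta^{-2}\rfloor$. Then $\|\psi_0\|_1\le2$, and

$$S(\psi_0)\ge\sin^2\delta\,\log(n/\sin^2\delta)=\delta^2\big(4\log(1/\delta)-o(1)\big).\qquad∎$$

*Proof of Theorem 3(iii).* We use a clock with nonuniform weights, as in Ref. [23], that creates one Bell pair per step.

Each of $A$ and $B$ has a basis of binary strings of length $0\le n\le N+1$. Let $\mathcal L_n$ be the span of pairs of strings that both have length $n$. Let $Q$ project onto $\bigoplus_n\mathcal L_n$. With $\hat n$ the length operator, $Q$ is the average of $e^{\mathrm i\varphi\hat n}\otimes e^{-\mathrm i\varphi\hat n}$ over $\varphi$. Hence $\|Q\|_\otimes\le1$.

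Let $T_b$ append the bit $b$ and annihilate strings of maximal length. Put $T=(T_0\otimes T_0+T_1\otimes T_1)/\sqrt2$. Then $\|T\|_\otimes\le\sqrt2$, and $T$ maps $\mathcal L_n$ isometrically into $\mathcal L_{n+1}$ for $n\le N$. If $\Phi_0$ is the pair of empty strings, $\Phi_n=T^n\Phi_0$ consists of $n$ Bell pairs.

Choose

$$
p_0=1-\epsilon^2,\quad p_1=\frac{\epsilon^2}2,\quad c_1=\frac{\epsilon^2}{N^2},\qquad
p_n=\frac{\epsilon^2}{2N},\quad c_n=\frac{\epsilon^2}N\quad(2\le n\le N+1).
$$

Define $K$ to be zero on $\ker Q$. For $v=\sum_nv_n$ with $v_n\in\mathcal L_n$, set $(Kv)_0=0$ and

$$
(Kv)_n=\sqrt{c_n/p_n}\;v_n-\sqrt{c_n/p_{n-1}}\;Tv_{n-1},\qquad n\ge1 .
$$

The coefficients are functions of $\hat n$ bounded by $\sqrt2$, so $\|K\|_\otimes\le2+\sqrt2$. The unit vector $\Omega=\sum_n\sqrt{p_n}\,\Phi_n$ satisfies $K\Omega=0$. Its entropy obeys

$$
S(\Omega)\ge\sum_np_n\,n\log2\ge\tfrac14\epsilon^2N\log2 . \tag{10}
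$$

If $v_0=0$, telescoping and the Cauchy-Schwarz inequality give

$$
\frac{\|v_n\|^2}{p_n}\le\Big(\sum_mc_m^{-1}\Big)\|Kv\|^2=\frac{2N^2}{\epsilon^2}\|Kv\|^2 .
$$

Multiplying by $p_n$ and summing over $n\ge1$ yields $\|v\|^2\le2N^2\|Kv\|^2$. The condition $v_0=0$ has codimension one. By the min-max principle, $K$ has exactly one zero singular value on the range of $Q$, and all others are at least $1/(\sqrt2N)$. Counting dimensions, the range of $K$ is $\bigoplus_{n\ge1}\mathcal L_n$.

*Ground state.* Take $H=K^\dagger K+1-Q$ and $\psi=\Phi_0$. The unique ground state is $\Omega$. We may use $\Delta=1/(2N^2)$ and $G=13$. The variance is $V_\psi=c_1^2/(p_0p_1)$, so

$$\sqrt{V_\psi}/\Delta=2\sqrt2\,\epsilon/\sqrt{1-\epsilon^2}\le3\epsilon.$$

*Excited state.* Add a qubit to $A$, and take $\psi=|0\rangle\Phi_0$ and

$$
H=|1\rangle\langle0|\otimes K+|0\rangle\langle1|\otimes K^\dagger+(1-Q)+|1\rangle\langle1|\otimes|\Phi_0\rangle\langle\Phi_0| .
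$$

Zero is a simple eigenvalue with eigenvector $|0\rangle\Omega$. The other eigenvalues are $1$ and plus or minus the nonzero singular values of $K$. We may use $\Delta=1/(\sqrt2N)$ and $G=9$. Here $V_\psi=c_1/p_0$, and again $\sqrt{V_\psi}/\Delta\le3\epsilon$.

In both cases the assumptions of Sec. 2 hold with $\sin\theta=\epsilon$. Hence $\epsilon\le\delta\le\frac12\arcsin(6\epsilon)\le4\epsilon$. Since $S=0$, Eq. (10) gives $\epsilon_S\ge N\delta^2\log2/64\ge N\delta^2/100$. ∎
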